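# Exact criteria for exponential and finite-time stabilization of integral delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear integral delay equations with any number of states and inputs and with incommensurate delays. The principal part may be unstable. We prove that a decay rate is achievable if and only if a uniform Hautus condition holds, and that it is then achieved by a feedback using no more memory than the plant. For finitely many pointwise delays and $L^p$ kernels, $p>1$, we also give a necessary and sufficient condition for stabilization in finite time. It rests on a corona theorem for compactly supported measures. For a class containing the equation of Auriol's main theorem, we obtain a state feedback that reaches zero in the minimal possible time.

## 1. Setting and results

### 1.1 Setting

Let $\mathcal M$ be the Banach algebra of real measures $\mu=\sum_k a_k\delta_{t_k}+f\,dt$ on $\mathbb R$, with $\sum|a_k|<\infty$ and $f\in L^1$, under the total variation norm. **Juxtaposition denotes convolution**, and $1=\delta_0$. We write $\mu^a$ for the atomic part and $\hat\mu(s)=\int e^{-st}\mu(dt)$.

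The subalgebras $\mathcal M_+$, $\mathcal M_-$ and $\mathcal M_c$ consist of the measures supported in $[0,\infty)$, in $(-\infty,0]$, and in a compact subset of $[0,\infty)$. A matrix belongs to one of these algebras if its entries do.

The plant is
$$x(t)=\int A(d\tau)\,x(t-\tau)+\int B(d\tau)\,u(t-\tau),\qquad t\ge0, \tag{1}$$
where $x(t)\in\mathbb R^n$, $u(t)\in\mathbb R^m$, $A,B\in\mathcal M_c$ and $A(\{0\})=0$. Put
$$w=(x,u),\qquad P=I-A,\qquad R=[P,\,-B].$$
Fix $h_j\ge0$ such that column $j$ of $R$ is supported in the *window* $[0,h_j]$. The state at time $t$ is
$$w_t=\big(w_j(t+\cdot)|_{(-h_j,0)}\big)_j\in X^q:=\prod_jL^q(-h_j,0).$$

A *feedback* is a law $u=Fx+Gu$, where $F,G\in\mathcal M_c$ have no atom at $0$. Its closed-loop matrix is
$$W=\binom RC,\qquad C=[-F,\ I-G].$$
It is a *state feedback* if column $j$ of $C$ is supported in $[0,h_j]$ for every $j$. For other feedbacks, closed-loop initial data are prescribed on the windows of $W$.

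Let $\gamma(s)=\min\{|v^*\hat R(s)|: v\in\mathbb C^n,\ |v|=1\}$ and $\ell(s)=\max(0,-\operatorname{Re}s)$. We use three conditions:

- $(H_\omega)$: $\ \inf_{\operatorname{Re}s\ge-\omega}\gamma(s)>0$.
- $(H_\infty)$: $\ \gamma(s)\ge c\,e^{-K\ell(s)}$ on $\mathbb C$, for some $c,K>0$.
- $(P_\omega)$: $\ \inf_{\operatorname{Re}s\ge-\omega}|\det\widehat{P^a}(s)|>0$.

Condition $(P_0)$ says that the principal part is exponentially stable.

### 1.2 Best previous results

Auriol [1] treats the scalar case
$$A=a\delta_{\tau_0}+N,\qquad B=b\delta_{\tau_1}+M,\qquad (h_1,h_2)=(\tau_0,\tau_1), \tag{2}$$
with piecewise $C^1$ kernels $N,M$. His main theorem assumes $|a|<1$, $b\ne0$, and that $\hat P,\hat B$ have no common zero. It gives a state feedback without atoms such that $\det W=1-a\delta_{\tau_0}$. For $b=0$ he obtains this determinant when $\tau_0=\tau_1$, under extra conditions, and leaves rationally independent delays open.

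The strongest extensions I know are due to Braun, Auriol and Brivadis. Theorem 1 of [2] gives exponential stabilization of (1) for $m=1$, assuming $(P_0)$ and full rank of $\hat R$ on a half-plane $\operatorname{Re}s>-\nu$, $\nu>0$. The paper [3] treats the multi-input equations arising from hyperbolic balance laws under the corresponding assumptions. In both, the controller's memory comes from truncating an infinite kernel and is not bounded by the plant's windows. Neither gives finite-time stabilization.

With unrestricted memory, stabilization under $(H_0)$ belongs to classical coprime factorization theory [4, 12]. State feedback for neutral differential equations [11] and spectrum assignment for commensurate delays (see [9]) are also classical.

Finite-time stabilization requires a Bézout identity in $\mathcal M_c$. Hörmander's theorem [8] gives only distributional solutions. The problem for measures was raised in [6], and Fueyo and Chitour [7] solved it for equations with finitely many pointwise delays and no distributed delay.

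### 1.3 New results

**Theorem 1 (exponential stabilization).** Let $\omega\ge0$. The following are equivalent.

- (a) $(H_\omega)$ holds.
- (b) For some $q\in[1,\infty)$, every $w_0\in X^q$ admits an input for which $e^{\omega t}w\in L^q(0,\infty)$.
- (c) There are a state feedback and constants $\omega'>\omega$, $c>0$ such that all closed-loop solutions satisfy
$$\|e^{\omega't}w\|_{L^q(0,\infty)}\le c\|w_0\|_{X^q}\qquad(1\le q\le\infty).$$

In (c), $F$ and $G$ can be chosen with finitely many atoms and with densities that are polynomials on the windows. They can be chosen without atoms if and only if $(P_\omega)$ also holds. Under $(P_\omega)$, condition $(H_\omega)$ is equivalent to $\operatorname{rank}\hat R(s)=n$ for $\operatorname{Re}s\ge-\omega$.

The estimate in (c) implies $\|w_t\|_{X^q}\le c'e^{-\omega't}\|w_0\|_{X^q}$. Thus Theorem 1 strengthens [2, Theorem 1]: it allows any $m$, drops $(P_0)$, determines the achievable rates, and reduces the memory to that of the plant.

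**Theorem 2 (finite-time stabilization).** Suppose $A,B$ have finitely many atoms and densities in $L^p$ for some $p>1$. The following are equivalent.

- (a) $(H_\infty)$ holds.
- (b) $RS=I$ for some $S\in\mathcal M_c$.
- (c) After adjoining $n$ controller variables, that is, $n$ inputs which do not act on (1), there are a feedback and a time $T$ such that every closed-loop solution vanishes for $t>T$.
- (d) For some, equivalently every, $q\in[1,\infty]$, each $w_0\in X^q$ admits an $L^q$ input for which $w(t)=0$ for all large $t$.

If these conditions hold and $m=1$, no controller variables are needed. Moreover, every $\chi\in\mathcal M_c$ with $\chi(\{0\})=1$ then equals $\det W$ for some feedback.

Let $\mathcal S=\{f\in L^1(\mathbb R):f'\in\mathcal M\}$. This class contains the compactly supported piecewise $C^1$ functions.

**Theorem 3 (minimal time).** Let $m=1$ and $T_*=\sum_jh_j$. Suppose that $(H_\omega)$ holds for every $\omega$, and that the matrix whose $j$th column is the mass of column $j$ of $R$ at $h_j$ has rank $n$.

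1. Every $\chi\in\mathcal M_c$ supported in $[0,T_*]$ with $\chi(\{0\})=1$ equals $\det W$ for some state feedback. If $\chi-\det P$ belongs to $L^p$ $(1\le p\le\infty)$ or to $\mathcal S$, so do $F$ and $G$.
2. For $\chi=1$, every closed-loop solution satisfies $w_t=0$ for $t\ge T_*$. There is a bounded initial state that no input steers to zero earlier.

**Corollary 4.** Consider (2) with any $a\in\mathbb R$, any $\tau_0,\tau_1>0$ and $N,M\in L^1$. Assume that $\hat P,\hat B$ have no common zero.

1. If $b\neq0$, Theorem 3 applies. The choice $\chi=1-a\delta_{\tau_0}$ gives the closed-loop determinant of [1], with a feedback without atoms. The choice $\chi=1$ gives $x(t)=0$ for $t>\tau_1$ and $u(t)=0$ for $t>\tau_0$.
2. Let $b=0$ and $N\in\mathcal S$. Suppose $M$ is absolutely continuous on $[0,\tau_1]$ and $|M(\tau_1)|\ne|a|^{\tau_1/\tau_0}|M(0)|$. Then some state feedback gives $\det W=1-a\delta_{\tau_0}$.

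Part 2 extends the exact assignment of [1] to rationally independent delays. Section 7 shows that $(H_\infty)$ is strictly stronger than stabilizability at every rate, and that finite-time feedback can require arbitrarily long memory.

No robustness to perturbations of the delays is claimed. I do not know whether the controller variables in Theorem 2 can be omitted when $m\ge2$.

## 2. Preliminaries

Besides textbook analysis, we use two published theorems.

**Theorem A** (half-plane corona theorem; [4], stated in this form in [12]). If $d_1,\dots,d_J\in\mathcal M_+$ and $\inf_{\operatorname{Re}s\ge0}\sum|\hat d_i(s)|>0$, then $\sum d_iy_i=1$ for some $y_i\in\mathcal M_+$.

The real version follows from the complex one by taking real parts.

**Theorem B** (Skoda [13, Théorème 1], in dimension one with $\alpha=2$). Let $g=(g_1,\dots,g_J)$, $J\ge2$, and $f$ be entire, and let $\psi$ be subharmonic. If $\int_{\mathbb C}|f|^2|g|^{-6}e^{-\psi}<\infty$, there is an entire $Y=(Y_1,\dots,Y_J)$ such that $\sum g_iY_i=f$ and $\int_{\mathbb C}|Y|^2|g|^{-4}e^{-\psi}<\infty$.

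Write $\mu_+$ and $\mu_-$ for the restrictions of $\mu$ to $[0,\infty)$ and $(-\infty,0)$. Put $\mu^{[\omega]}=e^{\omega t}\mu(dt)$; its transform is $\hat\mu(s-\omega)$. The maps $\mu\mapsto\mu^a$ and $\mu\mapsto\mu^{[\omega]}$ respect convolution, as does $\mu\mapsto\mu(\{0\})$ on $\mathcal M_+$. The letter $c$ denotes positive constants that may change.

**(F1) Inverses.** For $V\in\mathcal M_+$, dominated convergence gives $V^{[-\sigma]}\to V(\{0\})$ in norm as $\sigma\to\infty$. So if the matrix $V(\{0\})$ is invertible, $V$ has a locally finite convolution inverse supported in $[0,\infty)$. Taking $V=P$ or $V=W$ shows that the plant and the closed loop are well posed in $L^q_{\rm loc}$.

Symmetrically, let $\mu$ be supported in $[0,\tau]$ with $\mu(\{\tau\})\ne0$. Then $e^{-\omega\tau}\delta_{-\tau}\mu^{[\omega]}\to\mu(\{\tau\})$ in $\mathcal M_-$ as $\omega\to\infty$. Hence, for large $\omega$, $\mu^{[\omega]}$ has an inverse in $\mathcal M$ supported in $(-\infty,-\tau]$.

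**(F2) Transforms.** For $\mu\in\mathcal M_c$, the function $\hat\mu$ is bounded and Lipschitz on every right half-plane. So $(H_\omega)$ and $(P_\omega)$ persist when $\omega$ is slightly increased.

By the Riemann–Lebesgue lemma, $\hat\mu-\widehat{\mu^a}\to0$ as $|s|\to\infty$ in such a half-plane. By compactness, $(H_\omega)$ therefore holds whenever it holds for $R^a$ and $\hat R$ has rank $n$ on $\operatorname{Re}s\ge-\omega$. Since $(P_\omega)$ implies $(H_\omega)$ for $R^a$, this proves the last sentence of Theorem 1.

**(F3) Normalization.** Let $C=[C_x,C_u]\in\mathcal M_c$ be such that $W(\{0\})$ is invertible. Then $C-C_x(\{0\})R$ has mass $[0,\Gamma]$ at $0$, with $\Gamma$ invertible. Multiplying it by $\Gamma^{-1}$ gives a feedback. These constant row operations preserve the windows and the invertibility properties of $W$. They preserve $\det W$ if $\det W(\{0\})=1$.

**(F4) Closed-loop solutions.** Extend a closed-loop solution $w$ by zero to the left of its initial windows. Then $\varphi=Ww$ is supported in a fixed interval $[-h,0]$, satisfies $\|\varphi\|_q\le c\|w_0\|_{X^q}$, and $w=W^{-1}\varphi$. Consequently:

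- if $W^{[\omega']}$ is invertible over $\mathcal M_+$, the estimate of Theorem 1(c) holds;
- if row $j$ of $W^{-1}$ is supported in $[0,T_j]$, then $w_j(t)=0$ for $t>T_j$.

**(F5) Minors.** Let $d_1=\det P,d_2,\dots,d_J$ be the $n\times n$ minors of $R$. The Cauchy–Binet formula gives $|\hat d|^2=\det(\hat R\hat R^*)\ge\gamma^{2n}$. Padding the adjugate of the $i$th submatrix with zero rows gives $S_i$ with $RS_i=d_iI$. Thus $\sum d_iy_i=1$ implies $RS=I$ for $S=\sum y_iS_i$.

## 3. Necessity

We prove (b)⇒(a) in Theorem 1 and (d)⇒(a) in Theorem 2 together.

Let $k\in L^q(0,1)^n$, extended by zero. On $(-\infty,1)$ put $u=0$ and $x=P^{-1}k$. From time $1$ on, use the input provided by the hypothesis for the state reached at that time. We obtain $w$ supported in $[0,\infty)$ with $Rw=k$. In the first case $e^{\omega t}w\in L^q$; in the second, $w$ has compact support.

In the first case, the pairs $(k,w)$ with $Rw=k$ and $e^{\omega t}w\in L^q(0,\infty)$ form a Banach space that projects onto $L^q(0,1)^n$. By the open mapping theorem, we can choose $w$ with $\|e^{\omega t}w\|_q\le c\|k\|_q$.

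In the second case, consider the Banach spaces of pairs with $w\in L^q(0,T)$, $T\in\mathbb N$. By Baire's theorem, one of their projections has nonmeagre range, so it is onto and open. For that $T$, we can choose $w$ supported in $[0,T]$ with $\|w\|_q\le c\|k\|_q$.

Both conclusions extend to complex $k$. Given $s=\sigma+iy$ and a unit vector $v$, take $k(t)=e^{iyt}v$ on $(0,1)$. Then, with $\sigma>-\omega$ in the first case,
$$\int_0^1e^{-\sigma t}dt=v^*\hat R(s)\hat w(s)\le|v^*\hat R(s)|\,|\hat w(s)|. \tag{3}$$
Choose $\sigma_1>0$ such that $\gamma\ge\frac12$ for $\sigma\ge\sigma_1$. For $\sigma\le\sigma_1$, the left side of (3) is bounded below by a positive constant.

In the second case $|\hat w(s)|\le ce^{T\ell(s)}$, which gives $(H_\infty)$.

In the first case, Hölder's inequality and (3) give $\gamma(s)\ge c(\sigma+\omega)^{1-1/q}$ for $-\omega<\sigma\le\sigma_1$. Since $\gamma$ is Lipschitz, on the strip $0\le\sigma+\omega\le\eta$ we have $\gamma\ge c\eta^{1-1/q}-c'\eta$. This is positive for small $\eta$ because $q<\infty$. Hence $(H_\omega)$ holds. ∎

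## 4. Proof of Theorem 1

The first lemma is the real form of a theorem of Sasane [12].

**Lemma 5.** If $R$ satisfies $(H_0)$, there are $S,\Theta,L\in\mathcal M_+$ such that
$$\binom RL^{-1}=(S\ \ \Theta). \tag{4}$$
In particular, $R\Theta=0$, $L\Theta=I_m$ and $SR+\Theta L=I$.

*Proof.* Theorem A and (F5) give $RS=I$. The matrix $Q=I-SR$ is idempotent. The path $Q^{[-\sigma]}$, $0\le\sigma\le\infty$, is norm-continuous and ends at the constant idempotent $Q(\{0\})$, which has rank $m$.

Sufficiently close idempotents $Q_1,Q_2$ are conjugate through $Q_1Q_2+(I-Q_1)(I-Q_2)$. Hence $Q=U\operatorname{diag}(0,I_m)U^{-1}$ with $U$ invertible over $\mathcal M_+$. Let $\Theta$ consist of the last $m$ columns of $U$, and $L$ of the last $m$ rows of $U^{-1}$. Then $SR+\Theta L=I$, which gives (4). ∎

Identity (4) is preserved when $(\Theta,L)$ is replaced by $(\Theta V,V^{-1}L)$, with $V$ invertible over $\mathcal M_+$.

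The next lemma controls the memory.

**Lemma 6.** Assume (4). Let $\Lambda\in\mathcal M$ be an $m\times(n+m)$ matrix whose $j$th column is supported in $(-\infty,h_j]$, and suppose $\Lambda\Theta\in\mathcal M_+$. Then
$$C=\Lambda-(\Lambda S)_-R \tag{5}$$
has $j$th column supported in $[0,h_j]$, and $C\Theta=\Lambda\Theta$.

*Proof.* By (5), column $j$ of $C$ is supported in $(-\infty,h_j]$. Since $\Lambda=\Lambda(SR+\Theta L)$, we also have
$$C=(\Lambda S)_+R+(\Lambda\Theta)L\in\mathcal M_+.$$
Finally, $R\Theta=0$ gives $C\Theta=\Lambda\Theta$. ∎

We construct $\Lambda$ by spectral factorization, as in quadratic optimal control [14]. For a matrix measure put $\mu^*(\Omega)=\mu(-\Omega)^{\mathsf T}$, so that $\widehat{\mu^*}(iy)=\hat\mu(iy)^*$. Factorization results of the following type are known; see [5]. We give a direct proof, adapting Newman's proof of Wiener's lemma [10].

**Lemma 7.** Let $\Phi=\Phi^*\in\mathcal M$ satisfy $\hat\Phi(iy)\ge cI$ for all real $y$. Then $V^*\Phi V=I$ for some $V$ invertible over $\mathcal M_+$. If $\Phi^a=I$, one can take $V^a=I$.

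*Proof.* For large $\kappa$, the matrix $E=I-\Phi/\kappa$ satisfies $\rho:=\sup_y\|\hat E(iy)\|<1$. Let $\Pi$ be restriction to $(0,\infty)$, and put $\mathcal T\nu=\Pi(E\nu)$. We first show that
$$V=\sum_{k\ge0}\mathcal T^kI$$
converges in $\mathcal M$.

Choose $\varepsilon>0$ with $\rho+2\varepsilon<1$, and put $\rho_0=\rho+\varepsilon$. Write $E=E_0+E_1$, where $\|E_1\|\le\varepsilon$ and $E_0$ is supported in some $[-D,D]$, with $r<\infty$ atoms and a density $g\in L^2$. Split $\mathcal T=\mathcal T_0+\mathcal T_1$ accordingly.

By Plancherel's theorem, convolution by $E_0$ has norm at most $\rho_0$ on $L^2$. Apply this to $\nu\phi_\eta$, where $\nu$ is a finitely supported vector measure and $\phi_\eta=\eta^{-1/2}\mathbf 1_{[0,\eta]}$. Since $\|g\nu\phi_\eta\|_2=O(\eta^{1/2})$, letting $\eta\to0$ gives
$$\|E_0^a\nu\|_{\ell^2}\le\rho_0\|\nu\|_{\ell^2}.$$

Consider a word of length $k$ in $\mathcal T_0,\mathcal T_1$, containing $j$ letters $\mathcal T_1$, applied to $v\delta_0$ with $|v|=1$. Write $dE_1=U\,d|E_1|$ with $\|U(t)\|\le1$. By Fubini's theorem, the resulting measure is an integral against $|E_1|^{\otimes j}$ of the measures obtained by replacing the $i$th letter $\mathcal T_1$ with $\nu\mapsto\Pi(U(t_i)\delta_{t_i}\nu)$. Fix $t_1,\dots,t_j$. Then:

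- At every stage there are at most $(k+1)^r$ atoms, and the support lies in an interval of length $2kD$.
- The replacement maps increase neither the $\ell^2$ norm of the atoms nor the $L^2$ norm of the density.
- The map $\mathcal T_0$ multiplies the $\ell^2$ norm of the atoms by at most $\rho_0$. If $\nu$ has density $f$, the density of $\mathcal T_0\nu$ has $L^2$ norm at most $\rho_0\|f\|_2+\|g\|_2(k+1)^{r/2}\|\nu^a\|_{\ell^2}$.

So the final atoms have $\ell^2$ norm at most $\rho_0^{k-j}$, and the final density has $L^2$ norm at most $k\|g\|_2(k+1)^{r/2}\rho_0^{k-j-1}$. By Cauchy–Schwarz, the total variation is at most $c(k+1)^{(r+3)/2}\rho_0^{k-j}$. Integrating and summing over all words gives
$$\|\mathcal T^kI\|\le c(k+1)^{(r+3)/2}(\rho+2\varepsilon)^k.$$
This proves convergence.

Now $V=I+\Pi(EV)$. Hence $V\in\mathcal M_+$, $V(\{0\})=I$ and $\Phi V\in\mathcal M_-$. The matrix $V^*\Phi V$ lies in $\mathcal M_-$ and is self-adjoint, so it is a constant matrix $\Gamma\ge0$.

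If $\Gamma v=0$, then $\hat V(iy)v=0$ for all $y$, so $v=V(\{0\})v=0$. Thus $\Gamma>0$, and $V^{-1}=\Gamma^{-1}(\Phi V)^*\in\mathcal M_+$. The matrix $V\Gamma^{-1/2}$ is the required factor.

If $\Phi^a=I$, then $\mathcal T^kI$ has no atoms for $k\ge1$. So $V^a=I$ and $\Gamma=(V^*\Phi V)^a=I$. ∎

**Proof of Theorem 1.** Clearly (c)⇒(b), and Section 3 gives (b)⇒(a).

*(a)⇒(c).* Choose $\omega'>\omega$ such that $(H_{\omega'})$ holds, and replace $R$ by $R^{[\omega']}$. Take $S,\Theta,L$ from Lemma 5. Since $L\Theta=I$, Lemma 7 applies to $\Phi=\Theta^*\Theta$. We may therefore assume $\Theta^*\Theta=I$.

Lemma 6 with $\Lambda=\Theta^*\in\mathcal M_-$ gives $C$ supported in the windows, with $C\Theta=I$. Then
$$\binom RC(S\ \ \Theta)=\begin{pmatrix}I&0\\ CS&I\end{pmatrix},$$
so $W$ is invertible over $\mathcal M_+$. Undo the weight and apply (F3) and (F4). This proves (c).

Invertibility of $W^{[\omega']}$ survives small perturbations of $F,G$ in total variation within the windows. We may thus discard all but finitely many atoms and approximate the densities by polynomials.

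*Condition $(P_\omega)$ allows a feedback without atoms.* Choose $\omega'$ so that, in addition, $(P_{\omega'})$ holds and $\det\hat P$ has no zero on $\operatorname{Re}s=-\omega'$. This is possible because $\det\hat P$ has at most countably many zeros. After weighting, $\hat P(iy)^{-1}$ is bounded by (F2), and $P^a$ is invertible over $\mathcal M_+$ by Theorem A.

Write $\Theta=\binom{\Theta_x}{\Theta_u}$, so that $P\Theta_x=B\Theta_u$. Taking atomic parts in $L\Theta=I$ gives
$$I=\big(L_x^a(P^a)^{-1}B^a+L_u^a\big)\Theta_u^a.$$
Hence $\Theta_u^a$ is invertible over $\mathcal M_+$. Replacing $\Theta$ by $\Theta(\Theta_u^a)^{-1}$, we may assume $\Theta_u^a=I$.

On the imaginary axis, $|v|=|\hat L\hat\Theta v|\le c|\hat\Theta_uv|$. So Lemma 7 applies to $\Theta_u^*\Theta_u$, and we may assume that both $\Theta_u^*\Theta_u=I$ and $\Theta_u^a=I$.

Use Lemma 6 with $\Lambda=[0,\Theta_u^*]$. Again $C\Theta=I$. Moreover,
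$$C^a=[0,I]-([0,I]S^a)_-R^a=[0,I].$$
Thus $F$ and $G$ have no atoms, and we conclude as before.

*Conversely,* suppose a feedback without atoms satisfies (c). Regard $W(\{0\})^{-1}Ww=0$ as a plant with zero input matrix. It satisfies (b), hence (a), so $|\det\hat W|$ is bounded below on $\operatorname{Re}s\ge-\omega$. By Theorem A, $(\det W)^{[\omega]}$ is invertible in $\mathcal M_+$. So is its atomic part $(\det P^a)^{[\omega]}$, and $(P_\omega)$ follows. ∎

## 5. Proof of Theorem 2

**Theorem 8 (corona theorem with compact support).** Let $d_1,\dots,d_J\in\mathcal M_c$, $J\ge2$, have finitely many atoms and densities in $L^p$, $p>1$. Suppose $d_1(\{0\})\ne0$ and
$$|\hat d(s)|\ge ce^{-K\ell(s)}\qquad(s\in\mathbb C). \tag{6}$$
Then $\sum d_iy_i=1$ for some $y_i\in\mathcal M_c$.

*Proof.* Let $\mathcal I$ be the ideal of $\mathcal M_c$ generated by the $d_i$.

**Step 1: the atomic parts generate $\mathcal M_c$.** This step is a variant of the result of [7]. Simultaneous Diophantine approximation gives real numbers $\xi_k\to\infty$ such that $e^{-i\xi_kt}\to1$ at each of the finitely many atoms $t$. Then $\hat d(s+i\xi_k)\to\widehat{d^a}(s)$ for every $s$. So $d^a$ also satisfies (6).

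The nonzero measure $d_1^a$ has a last atom. Put $a_i=(d_i^a)^{[\omega]}$. By (F1), for large $\omega$ the measure $a_1$ has an inverse $\lambda\in\mathcal M_-$. Theorem A gives $z_i\in\mathcal M_+$ with $\sum a_iz_i=1$. Define
$$r_i=z_i-a_1(\lambda z_i)_+\quad(i\ge2),\qquad r_1=z_1+\sum_{i\ge2}a_i(\lambda z_i)_+.$$
These measures lie in $\mathcal M_+$, and $\sum a_ir_i=1$. Their supports are bounded above, because
$$r_i=a_1(\lambda z_i)_-\quad(i\ge2),\qquad r_1=\lambda\Big(1-\sum_{i\ge2}a_ir_i\Big).$$
Undoing the weight, we obtain $r_i\in\mathcal M_c$ with $\sum d_i^ar_i=1$.

**Step 2: $\mathcal I$ contains every $f\in L^2\cap\mathcal M_c$.** By (F1), $d_1$ has a locally finite causal inverse. Let $f_0$ be the restriction of $d_1^{-1}f$ to $[0,1]$. Then $f-d_1f_0$ vanishes on $(-\infty,1)$. So we may assume that $f$ is supported in some $[1,T_1]$. Plancherel's theorem gives
$$\int_{\mathbb R}|\hat f(\sigma+iy)|^2dy\le\begin{cases}ce^{-2\sigma},&\sigma\ge0,\\ ce^{2T_1|\sigma|},&\sigma\le0.\end{cases}$$
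Choose $\beta>T_1+3K$. The function $\psi=2\beta\ell$ is convex, hence subharmonic, and (6) gives $\int_{\mathbb C}|\hat f|^2|\hat d|^{-6}e^{-\psi}<\infty$.

Theorem B yields an entire $Y$ with $\sum\hat d_iY_i=\hat f$. If the $d_i$ are supported in $[0,D]$, then $|\hat d|\le ce^{D\ell}$. Hence, with $T=\beta+2D$,
$$\int_{\mathbb C}|Y|^2e^{-2T\ell}<\infty.$$
The submean inequality on unit discs now gives
$$\int_{\mathbb R}|Y(\sigma+iy)|^2dy\le ce^{2T\ell(\sigma)}\qquad(\sigma\in\mathbb R).$$
Thus $Y$ lies in the Hardy space $H^2$ of the right half-plane, and $e^{Ts}Y$ lies in that of the left half-plane. By the Paley–Wiener theorem, $Y_i=\hat y_i$ with $y_i\in L^2$ supported in $[0,T]$. Taking real parts in $\sum d_iy_i=f$ gives $f\in\mathcal I$.

**Step 3.** With the $r_i$ of Step 1, put
$$k=1-\sum d_ir_i=-\sum(d_i-d_i^a)r_i.$$
Then $1-k\in\mathcal I$ and $k\in L^p\cap\mathcal M_c$. Decreasing $p$, assume $1-1/p=1/(2j)$ for an integer $j$. Young's inequality gives $k^j\in L^2$, so $k^j\in\mathcal I$ by Step 2. Therefore
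$$1=(1-k)(1+k+\dots+k^{j-1})+k^j\in\mathcal I.\qquad∎$$

**Proof of Theorem 2.** Theorem 8 and (F5) give (a)⇒(b).

Assume (b). The augmented plant has matrix $[R,0]$, and direct multiplication shows that
$$\begin{pmatrix}R&0\\ I_{n+m}&S\end{pmatrix}^{-1}=\begin{pmatrix}S&I-SR\\ -I_n&R\end{pmatrix}\in\mathcal M_c.$$
Now (F3) and (F4) give (c).

Extending initial data by zero shows that (c) implies (d) for every $q$. By Section 3, (d) for one $q$ implies (a).

Finally, let $m=1$. Let $\theta$ be the column of signed maximal minors of $R$, so that
$$\det\binom RC=C\theta,\qquad R\theta=0,\qquad\theta_{n+1}=\det P. \tag{7}$$
Theorem 8 gives a row $L\in\mathcal M_c$ with $L\theta=1$. Take $C=\chi L$ and apply (F3). Then $\det W=\chi$. For $\chi=1$ we have $W^{-1}=\operatorname{adj}W\in\mathcal M_c$, and (F4) applies. ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** The entry $\theta_j$ in (7) is supported in $[0,T_*-h_j]$. Its mass at $T_*-h_j$ is the corresponding signed minor of the matrix in the hypothesis. Choose an index $i$ for which this mass is nonzero. By (F1), for large $\omega$ the measure $\theta_i^{[\omega]}$ has an inverse $\lambda\in\mathcal M$ supported in $(-\infty,h_i-T_*]$.

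*Part 1.* Weight $R$ and $\chi$ by $e^{\omega t}$ and apply Lemma 5. Cramer's rule gives $\theta=\det\binom RL\,\Theta$, and this determinant is a unit of $\mathcal M_+$. So we may assume $\Theta=\theta$.

Put $k=\chi-\det P$. Let $\Lambda$ be the row with $i$th entry $k\lambda$ and all other entries zero. Then $k\lambda$ is supported in $(-\infty,h_i]$ and $\Lambda\theta=k$. Lemma 6 gives a row $C'$, supported in the windows, with $C'\theta=k$. Hence $C=[0,1]+C'$ satisfies $C\theta=\chi$. Undo the weight and apply (F3).

The classes $L^1\cap L^p$ and $\mathcal S$ are preserved by convolution with $\mathcal M$ and by restriction to half-lines. Their compactly supported elements are also preserved by weighting. So by (5), if $k$ belongs to one of these classes, then so does $C'$. In that case $C(\{0\})=[0,1]$ and no normalization is needed.

*Part 2.* If $\chi=1$, row $j$ of $W^{-1}=\operatorname{adj}W$ is supported in $[0,T_*-h_j]$. By (F4),
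$$w_j(t)=0\quad\text{for }t>T_*-h_j. \tag{8}$$
Hence $w_t=0$ for $t\ge T_*$.

For minimality, keep this $C$. Let $\xi=\mathbf 1_{(-1,0)}$ and prescribe $w=\theta\xi$ on $t<0$. Suppose some input steers the resulting state to zero at time $T$, and continue with the zero input. Then $w$ has compact support, $Rw=0$ on all of $\mathbb R$, and its $i$th component vanishes on $(T-h_i,\infty)$.

Put $\zeta=Cw$. The last column of $W^{-1}$ is $\theta$, so $w=\theta\zeta$. Thus $\zeta^{[\omega]}=\lambda w_i^{[\omega]}$ vanishes on $(T-T_*,\infty)$. But causality gives $\zeta=C\theta\xi=\xi$ on $t<0$. Therefore $T\ge T_*$. ∎

**Proof of Corollary 4.** *Part 1.* The row $\widehat{R^a}=[1-ae^{-\tau_0s},-be^{-\tau_1s}]$ is bounded away from zero on every right half-plane. By (F2), $(H_\omega)$ holds for all $\omega$. The endpoint matrix $[-a,-b]$ is nonzero. Apply Theorem 3 and (8).

*Part 2.* Choose a real $\beta$ with $\hat P(\beta)\ne0$. Put $\tilde B=M'-\beta M$, where $M$ is extended by zero and differentiated as a distribution. The transform $(s-\beta)\hat M(s)$ of $\tilde B$ has no common zero with $\hat P$. Its atomic part is $M(0)\delta_0-M(\tau_1)\delta_{\tau_1}$. With $\sigma=\operatorname{Re}s$,
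$$|\widehat{P^a}(s)|+|\widehat{\tilde B^a}(s)|\ge\big|1-|a|e^{-\tau_0\sigma}\big|+\big||M(0)|-|M(\tau_1)|e^{-\tau_1\sigma}\big|.$$
The right side never vanishes, by hypothesis, and it has a positive limit as $\sigma\to+\infty$. By (F2), $[P,-\tilde B]$ satisfies every $(H_\omega)$. Its endpoint matrix $[-a,M(\tau_1)]$ is nonzero, again by hypothesis.

Since $(1-a\delta_{\tau_0})-P=N\in\mathcal S$, Theorem 3 gives $f,g\in\mathcal S$, supported in $[0,\tau_0]$ and $[0,\tau_1]$, with
$$P(1-g)-\tilde Bf=1-a\delta_{\tau_0}.$$
We have $\tilde Bf=M(f'-\beta f)$. Take $C=[-(f'-\beta f),\,1-g]$ and apply (F3). ∎

## 7. Sharpness

**Pointwise rank is not enough in Theorem 1.** For $P=1-2\delta_1$ and $B=\mathbf 1_{[0,1]}$, the transforms have no common zero. However, $\gamma(\log2+2\pi ik)\to0$ as $k\to\infty$. So this plant is not exponentially stabilizable.

For the remaining two statements, take $P=1-2\cdot\mathbf 1_{[0,1]}$. For $1\le r\le\infty$, let $B_r$ be the convolution of the uniform probability densities on $[0,2^{-j}]$, $1\le j\le r$. This is a bounded function supported in $[0,1]$, and
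$$\hat P(s)=1-\frac{2(1-e^{-s})}{s},\qquad \hat B_r(s)=\prod_{j\le r}\frac{1-e^{-2^{-j}s}}{2^{-j}s}.$$

All zeros of $\hat B_r$ are purely imaginary. The function $\hat P$ has no such zero: $\hat P(0)=-1$, and $iy=2(1-e^{-iy})$ forces $y=0$. Since $P^a=1$, Theorem 1 shows that each of these plants is stabilizable at every rate.

By Hadamard's factorization theorem, $\hat P$ has infinitely many zeros $s_k$. They satisfy $e^{-s_k}=1-s_k/2$, so $e^{\ell(s_k)}\le1+|s_k|$. For every finite $j\le r$, the product formula gives
$$|\hat B_r(s_k)|\le c_j|s_k|^{-j}e^{\ell(s_k)}\le c_j'|s_k|^{1-j}. \tag{9}$$

**Stabilizability at every rate does not imply finite-time stabilizability.** For $r=\infty$, (9) gives $\gamma(s_k)e^{K\ell(s_k)}\to0$ for every $K$. So $(H_\infty)$ fails. By Theorem 2, some initial state cannot be steered to zero by any input.

**Finite-time feedback can need arbitrarily long memory.** Let $r<\infty$. If $|\hat P(s)|\le\frac12$, then $|s|\le8e^{\ell(s)}$. If also $\operatorname{Re}s\le-1$, then $|\hat B_r(s)|\ge c|s|^{-r}\ge c'e^{-r\ell(s)}$. Together with $(H_1)$, this proves $(H_\infty)$. So a finite-time feedback $u=Fx+Gu$ exists.

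For any such feedback, $\det\hat W$ has no zeros, since a zero would give a nonzero exponential solution. This determinant has exponential type and tends to $1$ as $s\to+\infty$, so it equals $1$ by Hadamard's theorem. If $F$ is supported in $[0,T]$, then (9) gives
$$1=|\hat B_r(s_k)\hat F(s_k)|\le c|s_k|^{T+1-r}.$$
Hence $T\ge r-1$, although the plant's windows have length $1$. The memory bound of Theorems 1 and 3 therefore cannot hold in the generality of Theorem 2.
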